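\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\K}{\Bbbk}
\newcommand{\ratmap}{\dashrightarrow}

\title[Rationality of del Pezzo fibrations]{Rationality and stable rationality of del Pezzo fibrations with an action of the Klein simple group}
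\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Ahmadinezhad's conjecture that the degree $2$ del Pezzo fibrations $X_n$ with an action of the Klein simple group are nonrational for all $n \ge 2$.
The proof needs no generality assumption and applies with any nonsingular plane quartic in place of the Klein quartic.
For $n \ge 4$ we also show that a very general $X_n$ is not stably rational, and we give such examples over $\mbQ$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $G_K = \PSL_2 (\mbF_7)$ be the Klein simple group.
It acts on $\mbP^2$ preserving the quartic form
\[
f_K = x_0^3 x_1 + x_1^3 x_2 + x_2^3 x_0.
\]
Let $a \in \mbC [w_0,w_1]$ be a form of degree $2n$ without multiple roots, and let $f \in \mbC [x_0,x_1,x_2]$ be a quartic form defining a nonsingular curve.
We denote by $X (a,f)$ the hypersurface
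\[
a y^2 + f = 0
\]
in the $\mbP (1,1,1,2)$-bundle over $\mbP^1$ described in Section \ref{sec:model}, and we write $X_n = X (a,f_K)$.
The varieties $X_n$ are $G_K$-Mori fiber spaces over $\mbP^1$.
They were introduced by Ahmadinezhad in his study of the embeddings of $G_K$ into the Cremona group $\Cr_3 (\mbC)$.
The first two, $X_0$ and $X_1$, are rational, and he proposed the following.

\begin{Conj}[{\cite{Ahm}}] \label{conj}
If $n \ge 2$, then no $X_n$ is rational.
\end{Conj}

Okada \cite{Ok2} proved nonrationality for $n \ge 5$ and very general $a$ by reduction modulo $2$.
Krylov \cite{Kry} then proved birational rigidity, hence nonrationality, for $n \ge 3$ and every $a$.
His theorem requires the $K^2$-condition, as does the later theorem of Abban and Krylov \cite{AK}, and this condition fails for $n = 2$.
Birational rigidity for all $n \ge 2$ had been announced in the preprint \cite{Ok1}.
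However, the subsequent papers \cite{Ok2} and \cite{Kry} both treat Conjecture \ref{conj} as open, and we make no use of \cite{Ok1}.
Our main theorem settles the conjecture, including the remaining case $n = 2$.

\begin{Thm} \label{thm:main}
For every $a$ and $f$ as above, $X (a,f)$ is rational if and only if $n \le 1$.
For $n \ge 2$, it has a nonsingular projective model whose intermediate Jacobian is an indecomposable principally polarized abelian variety of dimension $13 n - 7$ and is not the Jacobian of a curve.
\end{Thm}

The results quoted above do not decide stable rationality, and the work of Krylov and Okada \cite{KO} on that question concerns fibrations with nonsingular total space, which excludes $X_n$ for $n \ge 1$.
Recall that a variety is {\it retract rational} if the identity map of some dense open subset factors through an open subset of an affine space.
Stably rational varieties are retract rational.

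\begin{Thm} \label{thm:stable}
Suppose that the coefficients of $a$ and $f$ lie in a discrete valuation ring $O \subset \mbC$ of residue characteristic $2$.
Suppose that $f$ reduces to $f_K$, and that $a$ reduces to a nonzero form with at least eight geometric roots of odd multiplicity.
Then $X (a,f)$ is not retract rational.

In particular, for $n \ge 4$, the variety $X_n$ is not stably rational if $a$ is very general, or if $a$ has integer coefficients and odd discriminant.
\end{Thm}

Here very general means that the coefficients are algebraically independent over $\mbQ$.
An explicit example for each $n \ge 4$ is $a = w_0 (w_0^{2n-1} + w_1^{2n-1})$.
We do not know whether $X_n$ can be stably rational for $n = 2, 3$, or for $n \ge 4$ and an $a$ not covered by Theorem \ref{thm:stable}.
We also do not address the birational rigidity of $X_2$.

Theorem \ref{thm:main} has a consequence for the Cremona group.
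By \cite[Theorem 1.9]{Kry}, a $3$-dimensional $G_K$-Mori fiber space over $\mbP^1$ is either $\mbP^1 \times \mbP^2$ or some $X_n$.
By \cite{Ahm}, the variety $X_1$ is $G_K$-birational to $\mbP^1 \times \mbP^2$, while $X_0$ defines a different conjugacy class in $\Cr_3 (\mbC)$.
Hence we obtain the following.

\begin{Cor}
Exactly two conjugacy classes of subgroups of $\Cr_3 (\mbC)$ isomorphic to $G_K$ come from $G_K$-Mori fiber spaces over $\mbP^1$.
They are given by $\mbP^1 \times \mbP^2$ and $X_0$.
\end{Cor}

The paper is organized as follows.
In Section \ref{sec:model} we construct a nonsingular model of $X (a,f)$, together with an involution, and compute the two eigenlattices of this involution on the third cohomology.
In Section \ref{sec:proof} we prove Theorem \ref{thm:main} by the criterion of Clemens and Griffiths \cite{CG}.
The idea of combining automorphisms with the Torelli theorem is known, see for instance Beauville \cite{Bea}.
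In our case a single involution suffices, because the polarizations on its eigenlattices differ from those that an involution of a curve can produce.
In Section \ref{sec:stable} we prove Theorem \ref{thm:stable}.
There we use Okada's reduction modulo $2$ and Koll\'ar's $2$-form on an inseparable cover \cite{Kol1}, which we multiply by a $3$-form.
Totaro \cite{Tot} applied Koll\'ar's forms to stable rationality through zero-cycles; we use the specialization of $R$-equivalence instead.

\section{Construction of a nonsingular model} \label{sec:model}

In this section and the next the ground field is $\mbC$.
As in \cite{Ok2}, the ambient space of $X (a,f)$ is the toric variety with Cox ring $\mbC [w_0,w_1,x_0,x_1,x_2,y]$, irrelevant ideal $(w_0,w_1) \cap (x_0,x_1,x_2,y)$, and degrees
\[
\deg w_i = (1,0), \quad \deg x_j = (0,1), \quad \deg y = (-n,2).
\]
Only the birational type will matter.
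It is that of the affine hypersurface
\begin{equation} \label{eq:affine}
a (1,t) \, y^2 + f (1,x_1,x_2) = 0.
\end{equation}

\begin{Rem} \label{rem:rat}
For $n = 0$, \eqref{eq:affine} is the product of a line and a rational surface.
For $n = 1$, we may take $a = w_0 w_1$ and solve \eqref{eq:affine} for $t$.
So $X (a,f)$ is rational for $n \le 1$.
\end{Rem}

From now on we assume $n \ge 2$.
Let $\Gamma = (f = 0) \subset \mbP^2$, and let
\[
S = (z^2 + f = 0) \subset \mbP (1,1,1,2)
\]
be the associated del Pezzo surface of degree $2$.
The Geiser involution $\gamma \colon z \mapsto -z$ of $S$ has fixed locus $\Gamma$.
Let $C \to \mbP^1$ be the double cover $r^2 = a$.
It has genus $n-1$, and its involution has fixed points $c_1,\dots,c_{2n}$, lying over the roots $e_1,\dots,e_{2n}$ of $a$.

Let $G = \mbZ/2\mbZ$ act diagonally on $C \times S$.
The field of invariant functions is generated by $t,x_1,x_2$ and $y = z/r$, so $(C \times S)/G$ is birational to $X (a,f)$.
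The fixed locus is the union of the curves $\Gamma_i = \{c_i\} \times \Gamma$, and $G$ acts by $-1$ on their normal bundles.
Let $b \colon W \to C \times S$ be the blowup of these curves.
The fixed locus of $G$ on $W$ is the exceptional divisor, so
\[
Y = W/G
\]
is a nonsingular projective model of $X (a,f)$.
We denote by $q \colon W \to Y$ the quotient map and by $\sigma$ the involution of $Y$ induced by $\mathrm{id} \times \gamma$.

The image $E_i \subset Y$ of the exceptional divisor over $\Gamma_i$ is a $\mbP^1$-bundle $p_i \colon E_i \to \Gamma$, and $\mcO_Y (E_i)$ has degree $-2$ on its fibers.
The strict transform of $C \times \Gamma$ descends to a morphism
\[
j \colon \mbP^1 \times \Gamma \to Y
\]
with $\sigma \circ j = j$ and $j^* E_i = \{e_i\} \times \Gamma$.

Set $H = H^3 (Y,\mbZ)/\text{torsion}$.
The cup product $\langle \ , \ \rangle$ on $H$ is unimodular.
We use the same symbol for the cup product on $H^1$ of a curve.
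Let
\[
H_{\pm} = \{ x \in H \mid \sigma^* x = \pm x \}.
\]
We describe these lattices using three kinds of classes.
For $\alpha \in H^1 (\Gamma,\mbZ)$, let $\varepsilon_i (\alpha) \in H$ be the Gysin image of $p_i^* \alpha \in H^1 (E_i,\mbZ)$, and let $\delta (\alpha) = j_* \pr_{\Gamma}^* \alpha \in H$.
These classes lie in $H_+$.
The projection formula gives
\begin{equation} \label{eq:plus}
\langle \varepsilon_i (\alpha), \varepsilon_k (\beta) \rangle =
\begin{cases} -2 \langle \alpha,\beta \rangle & (i = k), \\ 0 & (i \ne k), \end{cases}
\qquad
\langle \delta (\alpha), \varepsilon_i (\beta) \rangle = \langle \alpha,\beta \rangle.
\end{equation}

Next let $M = K_S^{\perp} \subset H^2 (S,\mbZ)$.
It is the negative definite lattice $E_7$, of determinant $-2$, and $\gamma^*$ acts on it by $-1$ (see \cite[Chapter 8]{Dol}).
Since $H^2 (S,\mbZ)$ is unimodular, the orthogonal projection $d \mapsto d^-$ to $M_{\mbQ}$ maps it onto the dual lattice $M^{\vee}$.
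For $\xi \in H^1 (C,\mbZ)$ and $d \in H^2 (S,\mbZ)$ we have
\[
q^* q_* b^* (\xi \otimes d) = b^* (\xi \otimes d - \xi \otimes \gamma^* d) = 2 b^* (\xi \otimes d^-).
\]
Therefore $q_* b^*$ induces an injection $\kappa \colon H^1 (C,\mbZ) \otimes M^{\vee} \to H_-$, and
\begin{equation} \label{eq:minus}
\langle \kappa (\xi \otimes m), \kappa (\xi' \otimes m') \rangle = 2 \langle \xi,\xi' \rangle (m \cdot m').
\end{equation}

By the blowup and K\"unneth formulas, $H^1 (Y,\mbQ) = 0$ and
\begin{equation} \label{eq:Q}
H_{\mbQ} = H^3 (W,\mbQ)^G = \bigoplus_{i=1}^{2n} \varepsilon_i \bigl( H^1 (\Gamma,\mbQ) \bigr) \oplus \kappa \bigl( H^1 (C,\mbQ) \otimes M_{\mbQ} \bigr).
\end{equation}
The maps $\varepsilon_i$ and $\kappa$ are morphisms of Hodge structures up to a Tate twist.
Thus $h^{3,0} (Y) = 0$, the ranks of $H_+$ and $H_-$ are $12 n$ and $14 (n-1)$, and the intermediate Jacobian $J (Y)$ is a principally polarized abelian variety of dimension $13 n - 7$.

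To give the integral structure, we use the lattices of ``Construction A'' in \cite{CS}.

\begin{Def}
For a subspace $\mcC \subset \mbF_2^m$, we set
\[
\Lambda (\mcC) = \{ x \in (\tfrac12 \mbZ)^m \mid 2 x \bmod 2 \in \mcC \},
\]
with the bilinear form $2 \sum x_i x'_i$.
Its determinant is $2^{m - 2 \dim \mcC}$.
We denote by $\mcR \subset \mbF_2^{2n}$ the line spanned by $(1,\dots,1)$.
\end{Def}

By the discriminant of a lattice we mean the absolute value of the determinant of a Gram matrix.

\begin{Lem} \label{lem:lattices}
The maps $\varepsilon = \sum \varepsilon_i$ and $\kappa$ give isomorphisms
\[
H^1 (\Gamma,\mbZ) \otimes \Lambda (\mcR) \cong H_+, \qquad
H^1 (C,\mbZ) \otimes M^{\vee} \cong H_-.
\]
Both $H_+$ and $H_-$ have discriminant $2^{12 (n-1)}$.
\end{Lem}

\begin{proof}
By \eqref{eq:plus} and \eqref{eq:Q}, we have $\delta (\alpha) = -\frac12 \sum_i \varepsilon_i (\alpha)$.
Hence $\varepsilon$ maps $H^1 (\Gamma,\mbZ) \otimes \Lambda (\mcR)$ into $H_+$.
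Conversely, write an element $x \in H_+$ as $\sum \varepsilon_i (\alpha_i)$ with $\alpha_i \in H^1 (\Gamma,\mbQ)$.
Pairing $x$ with the classes $\varepsilon_i (\beta)$ shows that each $2 \alpha_i$ is integral.
It remains to show that the images $\bar{\alpha}_i$ in
\[
H^1 (\Gamma,\mbQ)/H^1 (\Gamma,\mbZ) = H^1 (\Gamma,\mbQ/\mbZ) = H^1 (E_i,\mbQ/\mbZ)
\]
are independent of $i$.

In this paragraph and the next, cohomology has coefficients in $\mbQ/\mbZ$.
Set $Y^{\circ} = Y \setminus \bigcup E_i$.
Since $x$ is integral, its image in $H^3 (Y)$ is zero.
By the Gysin sequence
\[
H^2 (Y^{\circ}) \longrightarrow \bigoplus_i H^1 (E_i) \longrightarrow H^3 (Y),
\]
there is a class $u \in H^2 (Y^{\circ})$ with residue $\bar{\alpha}_i$ along $E_i$ for each $i$.
Now $Y^{\circ}$ is the free quotient of $(C \times S) \setminus \bigcup \Gamma_i$, and the curves $\Gamma_i$ have real codimension $4$.
Hence $H^2 (Y^{\circ})$ is the equivariant cohomology group $H^2_G (C \times S)$.
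As $H^1 (S) = 0$, the Leray spectral sequence of the projection to $C$ gives an exact sequence
\[
H^2_G (C) \longrightarrow H^2_G (C \times S) \longrightarrow H^2 (S)^G.
\]
The map $H^2_G (S) \to H^2 (S)^G$ is surjective, because $H^1 (S) = 0$ and $G$ has a fixed point on $S$.
We can therefore write $u = u_C + u_S$, where $u_C$ comes from $H^2_G (C)$ and $u_S$ comes from $H^2_G (S)$.

Choose a disc $\Delta_i \subset C$ centered at $c_i$ on which $G$ acts by $-1$.
The blowup of $\Delta_i \times S$ along $\Gamma_i$, divided by $G$, is a neighborhood $N_i$ of $E_i$ in $Y$.
Since $H^2_G (\Delta_i) = H^2 (G,\mbQ/\mbZ) = 0$, the class $u_C$ vanishes on $N_i \setminus E_i$ and has no residue along $E_i$.
An equivariant isomorphism $\Delta_i \cong \Delta_k$ induces an isomorphism $N_i \cong N_k$ that is compatible with $p_i$ and $p_k$, and with pullback from $H^2_G (S)$.
So $u_S$ has the same residue along $E_i$ and $E_k$.
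This gives $\bar{\alpha}_i = \bar{\alpha}_k$ and proves the assertion on $H_+$.

By \eqref{eq:plus}, the discriminant of $H_+$ is $(2^{2n-2})^6 = 2^{12 (n-1)}$.
The lattices $H_+$ and $H_-$ are primitive and are each other's orthogonal complements in the unimodular lattice $H$, so their discriminants agree.
By \eqref{eq:minus}, the image of $\kappa$ has discriminant $(2^7/2)^{2n-2} = 2^{12 (n-1)}$ as well.
Hence it is all of $H_-$.
\end{proof}

We call an alternating form {\it even} if all of its values are even integers.

\begin{Lem} \label{lem:odd}
Neither of the forms on $H_+$ and $H_-$ is unimodular, and neither is even.
\end{Lem}

\begin{proof}
The common discriminant $2^{12 (n-1)}$ is greater than $1$.
An even form of rank $\rho$ has discriminant divisible by $2^{\rho}$, whereas both ranks $12 n$ and $14 (n-1)$ exceed $12 (n-1)$.
\end{proof}

\section{Proof of Main Theorem} \label{sec:proof}

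\subsection{Indecomposability}

A {\it projector} of a polarized integral Hodge structure is an idempotent Hodge endomorphism that is self-adjoint for the polarization.
Decompositions of a principally polarized abelian variety into two factors correspond to projectors.
Such a variety decomposes uniquely into indecomposable factors, and the Jacobian of a nonsingular connected curve is indecomposable (see \cite[Section 3]{CG}).

\begin{Lem} \label{lem:code}
Let $U = H^1 (B,\mbZ)$ for a nonsingular connected projective curve $B$ of positive genus.
Let $\mcC \subset \mbF_2^m$ be a subspace with the following properties.
\begin{enumerate}
\item Every nonzero element of $\mcC$ has at least three nonzero coordinates.
\item The supports of any two nonzero elements of $\mcC$ meet, and these supports cover $\{1,\dots,m\}$.
\end{enumerate}
Then $0$ and $1$ are the only projectors of $U \otimes \Lambda (\mcC)$.
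\end{Lem}

\begin{proof}
Let $\End (U)$ be the ring of Hodge endomorphisms, and let $\dagger$ denote the adjoint.
It is also the adjoint for the positive definite Hodge metric on $U_{\mbR}$.
We first note that a self-adjoint $h \in \End (U)$ with all eigenvalues in $[0,1]$ is $0$ or $1$.
Indeed, the product of its nonzero eigenvalues is, up to sign, a coefficient of its characteristic polynomial, hence a nonzero integer.
So these eigenvalues all equal $1$, and $h$ is a projector of $U$.

Let $e$ be a projector of $U \otimes \Lambda (\mcC)$.
We have $U^m \subset U \otimes \Lambda (\mcC) \subset (\frac12 U)^m$, so $g = 2 e - 1$ is a matrix $(g_{ik})$ with entries in $\End (U)$.
From $g^{\dagger} g = 1$ we get
\[
\sum_{i} g_{ik}^{\dagger} g_{ik} = 1 \qquad (1 \le k \le m).
\]
The summands are positive semidefinite, so their eigenvalues lie in $[0,1]$, and each summand is $0$ or $1$.
Hence each column of $g$ has exactly one nonzero entry.

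If $x \in U^m$ has only one nonzero coordinate, then $e (x) = \frac12 (x + g (x))$ has at most two.
By (1), the quotient
\[
(U \otimes \Lambda (\mcC))/U^m \cong (U/2U) \otimes \mcC
\]
has no nonzero element supported on at most two coordinates.
Thus $e (x) \in U^m$, and $e$ has entries in $\End (U)$.
It follows that $g_{kk} = 2 e_{kk} - 1 \ne 0$ for all $k$, so $g$ and $e$ are diagonal.
Each $e_{kk}$ is then a projector of $U$, hence $0$ or $1$.

So $e$ is the projection onto the coordinates in some subset $I \subset \{1,\dots,m\}$, and this projection preserves $\mcC$.
If $I$ and its complement were both nonempty, each would contain the support of a nonzero element of $\mcC$, since the supports cover $\{1,\dots,m\}$.
This contradicts (2).
\end{proof}

\begin{Lem} \label{lem:eigen}
Neither $H_+$ nor $H_-$ has a projector other than $0$ and $1$.
\end{Lem}

\begin{proof}
For $H_+$, apply Lemmas \ref{lem:lattices} and \ref{lem:code} with $B = \Gamma$ and $\mcC = \mcR$.
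Condition (1) holds because $2 n \ge 4$.

A projector of $H_- \cong H^1 (C,\mbZ) \otimes M^{\vee}$ is self-adjoint, so it also preserves $H^1 (C,\mbZ) \otimes M$, which is the dual lattice up to scaling.
Let $\mcC \subset \mbF_2^7$ be the space of linear forms on $\mbF_2^3$, evaluated at the seven nonzero points.
Every nonzero element of $\mcC$ has exactly four nonzero coordinates, and conditions (1) and (2) hold.
Moreover, $\Lambda (\mcC)$ is a positive definite lattice of rank $7$ and determinant $2$ in which all vectors have even norm, so it is the root lattice $E_7$ (see \cite{CS}).
Thus $M \cong \Lambda (\mcC)$ up to the sign of the form, and we apply Lemma \ref{lem:code} with $B = C$.
\end{proof}

\begin{Lem} \label{lem:indec}
The principally polarized abelian variety $J (Y)$ is indecomposable.
\end{Lem}

\begin{proof}
The involution $\sigma$ permutes the indecomposable factors.
Suppose that there is more than one orbit.
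One orbit then defines a projector $e \ne 0, 1$ of $H$ that commutes with $\sigma^*$.
By Lemma \ref{lem:eigen}, $e$ restricts to $0$ or $1$ on each of $H_+$ and $H_-$, so $e (H)$ is $H_+$ or $H_-$.
But $e (H)$ is unimodular, contrary to Lemma \ref{lem:odd}.

Suppose that there are exactly two factors, exchanged by $\sigma$.
Then $H$ is an orthogonal sum $H' \oplus \sigma^* H'$, and $H_+ = \{ x + \sigma^* x \mid x \in H' \}$.
The form on $H_+$ is then even, again contrary to Lemma \ref{lem:odd}.
\end{proof}

\subsection{Comparison with involutions of curves}

The following fact is classical.

\begin{Lem} \label{lem:curve}
Let $\tau$ be a nontrivial involution of a nonsingular connected projective curve $B$.
Then the cup product is even on at least one of the two eigenlattices of $\tau^*$ in $H^1 (B,\mbZ)$.
\end{Lem}

\begin{proof}
Let $\pi \colon B \to B' = B/\tau$ be the quotient.
If $\pi$ is ramified, it is surjective on fundamental groups.
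Then $\pi^* H^1 (B',\mbZ)$ is primitive, so it is the invariant lattice, and $\langle \pi^* \alpha, \pi^* \beta \rangle = 2 \langle \alpha,\beta \rangle$.
If $\pi$ is unramified, the anti-invariant lattice is that of the Prym variety, on which the induced polarization is twice a principal one \cite{Mum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:rat} we may assume $n \ge 2$.
We have seen that $J (Y)$ is indecomposable of dimension $13 n - 7$.
Suppose that it is the Jacobian of a curve $B$, as a principally polarized abelian variety.
By the Torelli theorem \cite[Theorem 12.1]{Mil}, one of $\pm \sigma^*$ is induced by an automorphism $\tau$ of $B$.
Since $B$ has genus at least $2$, its automorphism group acts faithfully on $H^1 (B,\mbZ)$.
Hence $\tau^2 = 1$, and $\tau \ne 1$ because $H_+$ and $H_-$ are both nonzero.
The eigenlattices of $\tau^*$ are $H_+$ and $H_-$ in some order, so Lemma \ref{lem:curve} contradicts Lemma \ref{lem:odd}.

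Thus $J (Y)$ is not a product of Jacobians of curves.
The intermediate Jacobian of a nonsingular projective rational $3$-fold is such a product \cite[Corollary 3.26]{CG}.
Therefore $Y$ and $X (a,f)$ are not rational.
\end{proof}

\section{Failure of stable rationality} \label{sec:stable}

\subsection{Specialization of rational curves}

Let $Z$ be a projective variety over an algebraically closed field $\K$, with function field $L$.
We regard its generic point $\eta$ as an $L$-point.
The next lemma is a case of the specialization of $R$-equivalence (see \cite{Kol2}), and we claim no novelty for it.
For applications of this specialization to retract rationality, see \cite{CTP} and the recent preprint \cite{SA}.

\begin{Lem} \label{lem:spec}
Let $O$ be a discrete valuation ring with fraction field $K$ and residue field $\K$.
Let $\mcV$ be an integral scheme, flat and projective over $O$, whose special fiber is an integral variety $Z$ of positive dimension.
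If the generic fiber $V$ is retract rational over $K$, then there is a nonconstant $L$-morphism $\psi \colon \mbP^1_L \to Z_L$ with $\psi (0) = \eta$.
\end{Lem}

\begin{proof}
The local ring $A = \mcO_{\mcV,\eta}$ is a discrete valuation ring with fraction field $K' = K (V)$ and residue field $L$.
Choose a dense open $V^{\circ} \subset V$, an open $N \subset \mbA^d_K$, and morphisms $\iota \colon V^{\circ} \to N$ and $\rho \colon N \to V^{\circ}$ with $\rho \circ \iota = \mathrm{id}$.
Let $v_0 \in V^{\circ} (K')$ be the generic point.
Since $K$ is infinite, $N$ has a $K$-point, and so there is a point $v_1 \in V^{\circ} (K)$.
The point $v_0$ specializes to $\eta$, while $v_1$ specializes to a $\K$-point $\bar{v}_1 \ne \eta$.

The formula $s \mapsto \rho \bigl( (1-s) \iota (v_0) + s \iota (v_1) \bigr)$ defines a morphism $\mbP^1_{K'} \to V$ that sends $0$ to $v_0$ and $1$ to $v_1$.
By \cite[Theorem 26.1]{Lip}, it extends to a morphism $\mcT \to \mcV$, where $\mcT$ is obtained from $\mbP^1_A$ by successively blowing up closed points of the special fiber.
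The sections $0$ and $1$ lift to $\mcT$.
They meet its special fiber in $L$-points whose images are $\eta$ and $\bar{v}_1$.

Any two $L$-points of the special fiber $\mcT_L$ are joined by a chain of $L$-morphisms $\mbP^1_L \to \mcT_L$, with consecutive members linked at $L$-points.
This follows by induction on the number of blowups.
Indeed, each such morphism lifts to the next blowup, and two distinct $L$-points with the same image lie on an exceptional curve isomorphic to $\mbP^1_L$.
We thus obtain a chain in $Z_L$ from $\eta$ to $\bar{v}_1$.
Its first nonconstant member, suitably parametrized, is the required $\psi$.
\end{proof}

\subsection{Construction of a regular tensor}

In this subsection $\K$ is algebraically closed of characteristic $2$, and $a \in \K [w_0,w_1]$ is a form of degree $2 n \ge 8$ without multiple roots.
We write $a$ also for $a (1,t)$, and $a'$ for its derivative.
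Then $a' \ne 0$, and $a$ and $a'$ are coprime.
The polynomial $f_K (1,x_1,x_2)$ and its partial derivatives are
\[
f = x_1 + x_1^3 x_2 + x_2^3, \qquad f_1 = 1 + x_1^2 x_2, \qquad f_2 = x_1^3 + x_2^2.
\]
Let $L$ be the function field of the hypersurface $a y^2 + f = 0$.
The space $\Omega^1_{L/\K}$ is spanned by $dt, dx_1, dx_2, dy$, with the single relation
\[
a' y^2 \, dt + f_1 \, dx_1 + f_2 \, dx_2 = 0.
\]
We can therefore define nonzero forms
\begin{equation} \label{eq:forms}
\theta_2 = \frac{dt \wedge dx_1}{f_2} = \frac{dt \wedge dx_2}{f_1} = \frac{dx_1 \wedge dx_2}{a' y^2},
\qquad
\theta_3 = \theta_2 \wedge dy,
\end{equation}
and we set $\theta = \theta_2 \otimes \theta_3$.
The form $\theta_2$ is a local generator of Koll\'ar's sheaf \cite{Kol1}.
Okada \cite{Ok2} showed that the square of this sheaf is big for $n \ge 5$, and deduced that the hypersurface is not separably uniruled for general $a$.
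Using $\theta$ lets us include $n = 4$ and dispense with both generality and a resolution of singularities.

\begin{Lem} \label{lem:regular}
Let $V$ be a nonsingular variety over $\K$ and let $L \subset \K (V)$ be an embedding over $\K$.
Then the pullback of $\theta$ is a regular section of $\Omega^2_V \otimes \Omega^3_V$.
\end{Lem}

\begin{proof}
It is enough to check regularity over the local ring $(R,\mfm)$ of each prime divisor of $V$.

We first reduce to the case $t,x_1,x_2 \in R$.
On the chart $w_1 \ne 0$ the coordinates $t$ and $y$ are replaced by $\tilde{t} = 1/t$ and $\tilde{y} = t^n y$.
The forms \eqref{eq:forms} for this chart are $\tilde{\theta}_2 = t^{-2} \theta_2$ and $\tilde{\theta}_3 = t^{n-2} \theta_3$.
Hence
\begin{equation} \label{eq:infinity}
\theta = \tilde{t}^{\, n-4} \, \tilde{\theta}_2 \otimes \tilde{\theta}_3.
\end{equation}
Since $n \ge 4$, we may exchange $w_0$ and $w_1$ if necessary and assume $t \in R$.
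Next, the cyclic permutation of the homogeneous coordinates of $\mbP^2$ preserves $f_K$.
It acts on $L$ by
\[
(x_1,x_2,y) \mapsto (x_2/x_1, \ 1/x_1, \ y/x_1^2).
\]
It sends $f_1$ to $f_2/x_1^3$, $dx_2$ to $dx_1/x_1^2$, and $dy$ to $dy/x_1^2$.
So it sends $\theta_2$ to $x_1 \theta_2$ and $\theta_3$ to $\theta_3/x_1$, and it fixes $\theta$.
Applying a power of it, we may assume $x_1,x_2 \in R$.

Suppose that $y \notin R$, and set $z = 1/y \in \mfm$.
Then $a = z^2 f \in \mfm$, so $a'$ is a unit.
Both
\[
\theta_2 = \frac{z^2 \, dx_1 \wedge dx_2}{a'} \quad \text{and} \quad \theta_3 = \frac{dx_1 \wedge dx_2 \wedge dz}{a'}
\]
are regular.

Suppose that $y \in R$.
It suffices to show that $\theta_2$ is regular.
This is clear from \eqref{eq:forms} if $f_1$ or $a' y^2$ is a unit, so assume that both lie in $\mfm$.
Then $x_1$ and $x_2$ are units, and so is $f = x_1 f_1 + x_2^3$.
Hence $y$ is a unit and $a' \in \mfm$.
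It follows that $t - t_0 \in \mfm$ for a root $t_0 \in \K$ of $a'$.
Choose a uniformizer $\pi$ and write $t - t_0 = \pi g$ and $f_2 = \pi^m u$, with $g \in R$ and $u$ a unit.
Since $d f_2 = x_1^2 \, dx_1$, we obtain
\[
x_1^2 \, \theta_2 = dt \wedge \frac{d f_2}{f_2} = m \, dg \wedge d\pi + dt \wedge \frac{du}{u},
\]
which is regular.
\end{proof}

\begin{Lem} \label{lem:nocurve}
Let $Z$ be a projective variety over $\K$ with function field $L$.
Then every $L$-morphism $\psi \colon \mbP^1_L \to Z_L$ with $\psi (0) = \eta$ is constant.
\end{Lem}

\begin{proof}
Such a morphism gives a $\K$-algebra homomorphism $\varphi \colon L \to L [s]_{(s)} \subset L (s)$ that reduces to the identity at $s = 0$.
Suppose that $\psi$ is nonconstant, so that $\varphi (L) \not\subset L$.
If $\varphi (L) \subset L (s^2)$, we take $s^2$ as a new parameter.
After finitely many such steps we may assume $\varphi (L) \not\subset L (s^2)$.
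In other words, $\partial/\partial s$ does not vanish on $\varphi (L)$.

Consider the pullback
\[
\varphi^* \colon \Omega^1_{L/\K} \otimes_{L,\varphi} L (s) \longrightarrow \Omega^1_{L (s)/\K} = \bigl( \Omega^1_{L/\K} \otimes_L L (s) \bigr) \oplus L (s) \, ds.
\]
Its first component is given by a matrix over $L [s]_{(s)}$ that reduces to the identity at $s = 0$.
Hence $\varphi^*$ is injective, and $\varphi^* \theta_2$ and $\varphi^* \theta_3$ are nonzero.

Let $T$ be the nonsingular locus of $Z$ and set $V = \mbP^1 \times T$, so that $\K (V) = L (s)$.
By Lemma \ref{lem:regular}, $\varphi^* \theta$ is a regular section of $\Omega^2_V \otimes \Omega^3_V$.
This bundle is the direct sum of $\pr_T^* (\Omega^2_T \otimes \Omega^3_T)$ and the summands involving $ds$.
On each fiber of $\pr_T$, the latter are sums of line bundles of negative degree, so they have no nonzero sections.
Thus $\varphi^* \theta$ does not involve $ds$, and neither does its factor $\varphi^* \theta_3$.
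Now $\varphi^* \theta_3$ generates the top exterior power of the $3$-dimensional image of $\varphi^*$.
So contraction with $\partial/\partial s$ vanishes on that image, and $\partial/\partial s$ vanishes on $\varphi (L)$.
This is a contradiction.
\end{proof}

\subsection{Reduction modulo $2$}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\mcV \to \mbP^1_O \times_O \mbP^2_O$ be the double cover defined by $z^2 + a f = 0$ in the total space of $\mcO (n,2)$.
It is flat and projective over $O$.
Its generic fiber is geometrically integral, and over $\mbC$ it is birational to $X (a,f)$ via $z = a y$.

Suppose that $X (a,f)$ is retract rational.
A retraction is defined over some finitely generated extension of the fraction field of $O$, and the valuation extends to a discrete valuation of this field.
By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, the resulting ring is dominated by a discrete valuation ring with algebraically closed residue field.
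After base change we may therefore assume that the residue field $\K$ of $O$ is algebraically closed and that the generic fiber of $\mcV$ is retract rational.

The special fiber $Z$ is defined by $z^2 + \bar{a} f_K = 0$, where $\bar{a}$ is the reduction of $a$.
It is integral because $\bar{a} f_K$ is not a square.
Write $\bar{a} = h^2 a_0$, where $a_0$ has no multiple roots.
The degree of $a_0$ is even, and it is at least $8$ by assumption.
The substitution $z = h a_0 y$ shows that $Z$ is birational to $a_0 y^2 + f_K = 0$.
Lemmas \ref{lem:spec} and \ref{lem:nocurve} now contradict each other.
Hence $X (a,f)$ is not retract rational.

Finally, let $f = f_K$ and $n \ge 4$.
If the coefficients $\alpha_0,\dots,\alpha_{2n}$ of $a$ are algebraically independent, we take $O = \mbZ [\alpha_0,\dots,\alpha_{2n}]_{(2)}$.
If $a$ has integer coefficients and odd discriminant, we take $O = \mbZ_{(2)}$.
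In both cases $\bar{a}$ has $2 n \ge 8$ simple roots, so the first part applies.
\end{proof}

\begin{Rem}
The theorem also applies to a very general pair $(a,f)$ with $n \ge 4$: write $f = f_K + 2 g$, and let $O$ be the localization at $(2)$ of the ring generated by the coefficients of $a$ and $g$.
For $n \le 3$, the tensor $\theta$ has a pole along $t = \infty$ by \eqref{eq:infinity}, so this argument says nothing about the stable rationality of $X_2$ and $X_3$.
\end{Rem}

\end{document}
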